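\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title[$2$-connected stable generalized complex manifolds]{Logarithmic transformations and $2$-connected stable generalized complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Int{\operatorname{Int}}
\def\res{\operatorname{res}}
\def\ch{\operatorname{ch}}
\def\J{\mathcal{J}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\I{\sqrt{-1}}
\def\w{\wedge}

\begin{document}

\begin{abstract}
In every dimension $2n\geq 8$ we construct a closed $2$-connected manifold with Euler characteristic $(n-1)!$ which admits untwisted stable generalized complex structures with any positive number of type changing loci. Thus a structure which is symplectic outside a smooth submanifold of codimension two needs no cohomology of degree two. The manifolds are polynomial generators of the rational $SU$-bordism ring. They are obtained from symplectic torus fibrations over the disc by collapsing a circle action on the boundary.
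\end{abstract}

\maketitle

\section{Introduction}

Hitchin's generalized complex structures \cite{Hi, Gu} include complex and symplectic structures as extreme cases, and their type may vary from point to point. The type changing structures closest to symplectic ones are the {\it stable} structures \cite{CG3, Go}. These are symplectic outside a smooth submanifold of codimension two, the type changing locus, along which they degenerate transversally. We write $\kappa(\J)$ for the number of components of this locus. The basic problem is to find out which closed manifolds admit such structures, and how much of the topology of a symplectic manifold they must retain.

Most of what is known concerns dimension four. Cavalcanti and Gualtieri \cite{CG1, CG2} used logarithmic transformations to find stable $4$-manifolds which are neither complex nor symplectic. Goto and Hayano \cite{GH}, and Torres and Yazinski \cite{TY}, showed that $\kappa$ can be arbitrarily large on a fixed manifold. Cavalcanti and Wensink \cite{CW} recently found almost complex $4$-manifolds with no stable structure.

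In higher dimensions there are examples on symplectic fibre bundles, on nilmanifolds and on $S^1\times S^5$ \cite{CG3}, and others obtained by surgery \cite{Si}. The product of two structures with non-empty loci is not stable, because its locus crosses itself \cite{CKW}. So the usual way to raise the dimension is to add a closed symplectic factor or fibre, whose symplectic class survives in cohomology. For the real analogue of stable structures such a class is unavoidable: a closed log symplectic $2n$-manifold has a class $a$ of degree two with $a^{n-1}\neq 0$ \cite{MO}. To our knowledge, no closed stable manifold with $b_2=0$ was known in dimension eight or more.

In this paper we construct such manifolds in all these dimensions, and we extend the Goto--Hayano phenomenon to them. Let $s_n$ denote the Chern number given by the sum of the $n$-th powers of the Chern roots.

\begin{theorem}\label{thm_main}
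For every $n\geq 4$ there is a closed $2n$-manifold $M_n$ with the following properties.
\begin{enumerate}
\item $M_n$ is $2$-connected, and its Euler characteristic is $(n-1)!$.
\item $M_n$ has a stably almost complex structure with $s_n\neq 0$. Hence it can be taken as the polynomial generator of degree $2n$ of $\Omega^{SU}_\ast\otimes\Q$.
\item For every $m\geq 1$, $M_n$ admits an untwisted stable generalized complex structure $\J_m$ with $\kappa(\J_m)=m$.
\end{enumerate}
\end{theorem}

In particular $M_n$ is not homotopy equivalent to a closed symplectic manifold, has no circle action without fixed points, and is not complex cobordant to a sum of products. The theorem does not settle the general existence problem. It gives one manifold in each dimension, and we do not know whether $M_n$ admits a complex structure.

In Section \ref{sec_GCS} we fix conventions. In Section \ref{sec_log} we show how to close up a symplectic manifold by collapsing a circle action on its boundary (Theorem \ref{thm_cap}). In Section \ref{sec_fibration} we apply this to a fibration over the disc by symplectic $(2n-2)$-tori. Its monodromy is chosen so that the total monodromy fixes one circle in the fibre, while the images of that circle under the monodromy group generate the first homology of the fibre. Collapsing this one circle then kills the second homology of the fibre. One singular fibre is Mumford's maximal degeneration \cite{Mu}, and it carries the Euler characteristic. In Section \ref{sec_number} we increase the number of type changing loci and remove the twisting.

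For fibres of dimension two, constructions of this kind are the boundary Lefschetz fibrations of \cite{CK, BCK}, and our monodromy relation is modelled on the one for $\C P^2$ there. Degenerating families of tori also underlie the recent complex structures on $S^6$ \cite{CA, En}. Our fibrations are only symplectic, so no period map is required.

\section{Generalized complex structures}\label{sec_GCS}

We use the description by differential forms \cite{Gu}. Let $M$ be a $2n$-manifold with a closed real $3$-form $H$. An {\it $H$-twisted generalized complex structure} on $M$ is given by a line bundle $K\subset\w^\bullet T^\ast_\C M$ whose local generators $\rho$ satisfy the following conditions.
\begin{enumerate}[(a)]
\item At each point $\rho$ is a non-zero multiple of $e^\sigma\w\theta_1\w\cdots\w\theta_k$, where $\sigma$ is a complex $2$-form and the $\theta_i$ are complex $1$-forms.
\item The top degree part of $\rho\w\overline{\rho}^{\,t}$ is nowhere zero, where $t$ reverses the order of wedge products.
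\item The annihilator of $K$ in $(TM\oplus T^\ast M)\otimes\C$ is closed under the $H$-twisted Courant bracket.
\end{enumerate}
The structure is {\it untwisted} if $H=0$. The number $k$ in (a) is the {\it type}.

Condition (c) holds wherever $K$ has a generator with $d\rho+H\w\rho=0$. For instance, if $\omega$ is symplectic and $B$ is any real $2$-form, then $e^{B+\I\omega}$ defines a structure twisted by $-dB$. Given (a), condition (c) is the vanishing of a tensor, so it is enough to check it on a dense open set.

\begin{definition}
The structure is {\it stable} if the section of $K^\ast$ which takes a form to its part of degree zero is transverse to the zero section. The zero set of this section is the {\it type changing locus}.
\end{definition}

\begin{remark}\label{rem_untwist}
If $H=dB'$, then $e^{B'}K$ is untwisted. This change does not affect stability or the type changing locus.
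\end{remark}

\section{$C^\infty$-logarithmic transformations in higher dimensions}\label{sec_log}

Let $(X,\omega)$ be a compact symplectic $2n$-manifold with boundary $Y$, possibly disconnected, and put $\omega_Y=\omega|_Y$. Suppose that $S^1=\R/2\pi\Z$ acts freely on $Y$, with generator $V$. Put
$$
Z=Y/S^1,\qquad C=Y\times_{S^1}D^2,\qquad \widehat X=X\cup_Y C .
$$
We regard $Z$ as the zero section of the disc bundle $C$. Restriction to $Y$, followed by integration over the orbits, defines
$$
\res: H^2(X;\R)\rightarrow H^1(Z;\R).
$$

The next theorem is a form of the surgeries in \cite{CG1, GH, Si} which allows a non-trivial normal bundle. The model near $Z$ is that of \cite{CG3}.

\begin{theorem}\label{thm_cap}
Suppose that the action preserves $\omega_Y$, and that $Y$ has a closed $1$-form $\beta$ such that $\beta(V)=0$ and $\beta\w\omega_Y^{n-1}$ is nowhere zero. Then $\widehat X$ admits a twisted stable generalized complex structure whose type changing locus is $Z$.

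The structure can be taken untwisted if, for each component $Z_l$ of $Z$, the class $[\beta|_{Z_l}]\in H^1(Z_l;\R)\subset H^1(Z;\R)$ lies in the image of $\res$.
\end{theorem}

\begin{proof}
The form $\omega_Y+ds\w\beta$ is symplectic on $\R\times Y$. By the coisotropic neighborhood theorem, after changing the sign of $\beta$ on some components, it agrees with $\omega$ on a collar $(-\varepsilon,0]\times Y$. We identify $[0,\infty)\times Y$ with $C\setminus Z$ by taking $r=e^{-s}$ as the radius. This extends $\omega$ to a symplectic form on $\widehat X\setminus Z$.

The forms $\alpha=i_V\omega_Y$ and $\beta$ are closed and basic, so they descend to $Z$. Let $\Theta$ be a connection form on $Y$. Then $\omega_Z=\omega_Y-\Theta\w\alpha$ is also basic. On $C\setminus Z$ put
$$
\Omega=\alpha-\I\beta,\qquad \sigma=(d\log r+\I\Theta)\w\Omega+\I\omega_Z .
$$
We have
$$
\operatorname{Im}\sigma=\omega,\qquad \operatorname{Re}\sigma=d\log r\w\alpha+\Theta\w\beta .
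$$
Let $\varrho(r)$ be a function equal to $1$ near $r=0$ and to $0$ near $r=1$. Put $B=\varrho\operatorname{Re}\sigma$, extended by zero over $X$. Then
$$
H=-dB=-d(\varrho\Theta)\w\beta
$$
extends smoothly over $Z$, because $d\Theta$ is basic. The form $e^{B+\I\omega}$ defines an $H$-twisted structure on $\widehat X\setminus Z$.

We extend its line bundle over $Z$. In a local trivialization of $C$ with fibre coordinate $z=re^{\I\varphi}$, the form $\Theta-d\varphi$ is basic. Hence $\sigma=z^{-1}dz\w\Omega+\sigma'$, where $\sigma'$ is smooth across $Z$. The form
$$
\rho=ze^\sigma=(z+dz\w\Omega)\w e^{\sigma'}
$$
is smooth. It satisfies (a), since $\Omega$ is nowhere zero.

The top degree part of $\rho\w\overline\rho^{\,t}$ is a non-zero constant multiple of
$$
r^2\omega^n=-n\,r\,dr\w\beta\w\omega_Y^{n-1}.
$$
The invariant volume form $\beta\w\omega_Y^{n-1}$ equals $\Theta\w\nu$ for a volume form $\nu$ on $Z$, and $r\,dr\w\Theta\w\nu$ is a smooth volume form on $C$. Thus (b) holds. Condition (c) holds by continuity. The part of degree zero of $\rho$ is $z$, so the structure is stable with locus $Z$.

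Finally, $-d(\varrho\Theta)$ is $2\pi$ times a Thom form of $C$. So $[H]$ is the image of $2\pi[\beta]$ under the Gysin map in the exact sequence
$$
H^2(X;\R)\xrightarrow{\ \res\ }H^1(Z;\R)\longrightarrow H^3(\widehat X;\R).
$$
Under the last hypothesis $[H]=0$, and Remark \ref{rem_untwist} applies.
\end{proof}

\section{Torus fibrations over the disc}\label{sec_fibration}

Homology has integer coefficients in this section. A {\it flat torus bundle} is a bundle with fibre $\R^k/\Z^k$ and locally constant transition maps in $\mathrm{GL}(k;\Z)$. A constant form on the fibre which is preserved by the monodromy defines a closed form on the total space.

\subsection{Local models}\label{subsec_local}

We recall Mumford's degeneration \cite{Mu} in the case that we need. Fix $r\geq1$, and let $\mathcal{L}$ be the set of linear forms $s_i$ and $s_i-s_j$ $(i<j)$ on $\R^r$. The hyperplanes $\ell=k$, with $\ell\in\mathcal L$ and $k\in\Z$, triangulate $\R^r$. The vertex set is $\Z^r$. The maximal simplices are obtained from the unimodular simplex
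\begin{equation}\label{eq_simplex}
1\geq s_1\geq\cdots\geq s_r\geq 0
\end{equation}
by permutations of the coordinates and integral translations.

Place this triangulation in $\R^r\times\{1\}$. The cones over the simplices define a smooth toric variety $\widetilde N_r$, locally of finite type, with torus coordinates $(z_1,\ldots,z_r,t)$. The function $t$ is regular, and its zero divisor is the reduced toric boundary. Translations of the triangulation give an action of $\Z^r$,
$$
k\cdot(z,t)=(t^{k_1}z_1,\ldots,t^{k_r}z_r,t).
$$
Each $\ell\in\mathcal L$ maps every simplex into an interval $[k,k+1]$, so it defines an equivariant toric map
$$
\pi_\ell:\widetilde N_r\rightarrow\widetilde N_1,\qquad (z,t)\mapsto(z^\ell,t).
$$

Over $|t|<1$ the action is free and properly discontinuous, and the quotient is proper over the disc. For $r=1$ this is the classical construction of the Tate curve, a family of plane cubics with one nodal fibre \cite[Chapter I, \S4]{AMRT}. The general case follows from it. Indeed, the map $(\pi_{s_1},\ldots,\pi_{s_r})$ to the $r$-fold fibre power of $\widetilde N_1$ is proper, because it corresponds to a subdivision of the unit cubes.

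Let $N_r$ be the part of the quotient over $|t|\leq 1/2$, and let $f$ be the map induced by $t$. The manifold $N_1$ is the fishtail neighborhood. Over $t\neq0$ the formula
\begin{equation}\label{eq_flat}
z_i=\exp(2\pi\I\,a_i+b_i\log t),\qquad (a,b)\in\R^{2r}/\Z^{2r},
\end{equation}
makes $f$ a flat torus bundle. Its monodromy along the counterclockwise loop is $(a,b)\mapsto(a+b,b)$.

For a symmetric bilinear form $Q$ on $\R^r$ we put
$$
\omega_Q\bigl((a,b),(a',b')\bigr)=Q(a,b')-Q(b,a').
$$
This form is preserved by the monodromy.

\begin{lemma}\label{lem_local}
Let $T\subset N_r$ be a regular fibre.
\begin{enumerate}
\item $\chi(N_r)=r!$.
\item The map $\pi_1(T)\rightarrow\pi_1(N_r)$ is onto with kernel $\Z^r\oplus0$. The map $H_2(T)\rightarrow H_2(N_r)$ is onto.
\item Suppose that $Q(s,s)=\sum_{\ell\in\mathcal L}c_\ell\,\ell(s)^2$ with all $c_\ell>0$. Then $N_r$ has a closed $2$-form $\eta$ which equals $\omega_Q$ over $|t|\geq1/4$ and satisfies $\eta(u,\I u)>0$ for every non-zero $u\in\ker df$.
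\end{enumerate}
\end{lemma}

\begin{proof}
(1) The manifold $N_r$ retracts onto $f^{-1}(0)$. This fibre is a union of torus orbits, one for each simplex modulo $\Z^r$. Only the orbits which are points contribute to $\chi$, and there are $r!$ of them.

(2) Let $N^\ast=N_r\setminus f^{-1}(0)$, and let $N^\circ$ be the complement in $N_r$ of the singular set of $f^{-1}(0)$. This singular set has real codimension four. So $N^\circ\rightarrow N_r$ is an isomorphism on $\pi_1$ and is onto on $H_2$.

All vertices are equivalent under $\Z^r$. Hence $N^\circ$ is the image of the chart $(\C^\ast)^r\times\{|t|\leq1/2\}$, and $N^\circ\setminus N^\ast$ is a connected smooth divisor. Its meridian is the loop $z=(1,\ldots,1)$, $|t|=1/2$. Killing this loop in $\pi_1(N^\ast)=\Z^{2r}\rtimes\Z$ leaves $\Z^{2r}/(\Z^r\oplus0)$. This proves the first assertion.

The meridian has infinite order in $H_1(N^\ast)$. So $H_2(N^\circ,N^\ast)=\Z$ injects into $H_1(N^\ast)$, and $H_2(N^\ast)\rightarrow H_2(N^\circ)$ is onto. By the Wang sequence, $H_2(N^\ast)$ is generated by $H_2(T)$ and the tori
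\begin{equation}\label{eq_tori}
|z_i|=1,\qquad z_j=1\ \ (j\neq i),\qquad |t|=1/2 .
\end{equation}
These tori bound solid tori in the chart, which proves the second assertion.

(3) First let $r=1$ and $c_{s_1}=1$. Take a K\"ahler form on $N_1$ whose fibres have area $1$. Over $1/8\leq|t|\leq1/2$ it has the same periods as $da\w db$, since both forms have integral $1$ on a fibre and $0$ on the torus \eqref{eq_tori}. So it equals $da\w db+d\gamma$ there. Multiply $\gamma$ by a function of $|t|$ with values in $[0,1]$, equal to $1$ near $1/8$ and to $0$ for $|t|\geq1/4$. On each fibre the resulting form is a convex combination of positive forms. This gives the required form, which we call $\eta_1$.

In general put $\eta=\sum c_\ell\,\pi_\ell^\ast\eta_1$. In the coordinates \eqref{eq_flat} the map $\pi_\ell$ is $(a,b)\mapsto(\ell(a),\ell(b))$. Hence $\eta=\omega_Q$ over $|t|\geq1/4$.

The maps $\pi_\ell$ are holomorphic and commute with $f$. For positivity it therefore suffices to show that no non-zero tangent vector is killed by all the $d\pi_\ell$. The chart of the simplex \eqref{eq_simplex} has coordinates
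$$
t/z_1,\quad z_1/z_2,\quad\ldots,\quad z_{r-1}/z_r,\quad z_r .
$$
Each is the pull-back, under some $\pi_\ell$, of a local coordinate on $N_1$. The same holds in the other charts, because $\mathcal L$ is invariant up to sign under permutations.
\end{proof}

\subsection{The monodromy}\label{subsec_monodromy}

From now on $g=n-1$, and $e_1,\ldots,e_g$ is the standard basis of $\Z^g$. Define $Q$ by
$$
Q(s,s)=\sum_i s_i^2+\sum_{i<j}(s_i-s_j)^2+(s_1-s_2)^2+g\,s_1^2 .
$$
It satisfies the hypothesis of Lemma \ref{lem_local}(3), and
\begin{equation}\label{eq_Q}
Q(e_1,e_1)=2g+1,\qquad Q(e_1,e_2)=-2,\qquad Q(e_1,e_j)=-1\quad(j\geq3).
\end{equation}
Let $\Lambda=\Z^g\oplus\Z^g$ and $T=(\Lambda\otimes\R)/\Lambda$. We write $\langle\ ,\ \rangle$ for the non-degenerate integral form $\omega_Q$ on $\Lambda$. Consider the vectors
\begin{gather*}
\theta=(0,e_1),\qquad v_0=(e_1,0),\qquad v_1=\bigl((g+1)e_2,\ e_2-e_1\bigr),\\
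v_2=-v_0-v_1,\qquad v_j=(0,e_j)\quad(3\leq j\leq g).
\end{gather*}
Define automorphisms of $(\Lambda,\omega_Q)$ by
$$
A_0(a,b)=(a+b,b),\qquad A_j(u)=u+\langle v_j,u\rangle v_j\quad(1\leq j\leq g).
$$
Put $W_0=\Z^g\oplus0$, and $W_j=\Z v_j$ for $j\geq1$.

\begin{lemma}\label{lem_monodromy}
These data have the following properties.
\begin{enumerate}
\item For each $j\geq1$ there is $u_j\in\Lambda$ with $\langle v_j,u_j\rangle=1$.
\item Put $\theta_0=\theta$ and $\theta_{i+1}=A_i\theta_i$. The differences $\theta_{i+1}-\theta_i$ are $v_0,v_1,v_2,0,\ldots,0$. In particular $A_g\cdots A_1A_0\theta=\theta$.
\item The kernel of the sum map $W_0\oplus\cdots\oplus W_g\rightarrow\Lambda$ is generated by the element $(v_0,v_1,v_2,0,\ldots,0)$. Its cokernel is infinite cyclic and is generated by $\theta$.
\item The only subgroup of $\Lambda$ which contains $\theta$ and is preserved by all the $A_i$ is $\Lambda$.
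\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{eq_Q} we get
$$
\langle v_0,\theta\rangle=2g+1,\qquad\langle v_1,\theta\rangle=-2g-2,\qquad\langle v_1,v_0\rangle=2g+3 .
$$
Therefore $\langle v_1,\theta+v_0\rangle=1$ and $\langle v_2,\theta\rangle=1$. For $j\geq3$ we have $\langle v_j,v_0\rangle=1$ and $\langle v_j,\theta\rangle=0$. This proves (1). It also gives
$$
A_0\theta=\theta+v_0,\qquad A_1(\theta+v_0)=\theta+v_0+v_1=\theta-v_2,\qquad A_2(\theta-v_2)=\theta,
$$
and $A_j\theta=\theta$ for $j\geq3$. This proves (2).

In $\Lambda/W_0=\Z^g$ the vectors $\theta,v_1,v_3,\ldots,v_g$ become the basis $e_1,e_2-e_1,e_3,\ldots,e_g$, and $v_2$ becomes $-v_1$. This proves (3).

Let $U$ be a subgroup as in (4). It contains $v_0$ and $v_1$ by (2), and it contains $v_j=A_jv_0-v_0$ for $j\geq3$. So $U$ maps onto $\Lambda/W_0$. Since $A_0-1$ induces an isomorphism $\Lambda/W_0\rightarrow W_0$, the subgroup $U$ also contains $W_0$.
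\end{proof}

Let $D\subset\C$ be a closed round disc, with disjoint closed round discs $D_0,\ldots,D_g$ in its interior. Join the $D_i$ to a point $y_0\in\partial D$ by arcs which meet only at $y_0$. We order the arcs so that the resulting counterclockwise loops $\gamma_0,\ldots,\gamma_g$, traversed in this order, give a loop homotopic to $\partial D$. Over $D\setminus\bigcup\Int D_i$ take the flat bundle with fibre $T$ at $y_0$ and monodromy $A_i$ along $\gamma_i$.

We identify each $D_i$ with $\{|t|\leq1/2\}$ by a complex affine map, and fill in the bundle as follows. Over $D_0$ we insert $X_0=N_g$. For $j\geq1$, Lemma \ref{lem_monodromy}(1) gives an orthogonal splitting
$$
\Lambda=(\Z v_j\oplus\Z u_j)\oplus\Lambda_j .
$$
The map $A_j$ fixes $\Lambda_j$ and sends $av_j+bu_j$ to $(a+b)v_j+bu_j$. So over $D_j$ we can insert $X_j=N_1\times T_j$, where $T_j=(\Lambda_j\otimes\R)/\Lambda_j$. We give $T_j$ a linear complex structure compatible with $\omega_Q$. The result is a compact $2n$-manifold $X$ with a map $f:X\rightarrow D$ which is holomorphic on each $X_i$.

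By Lemma \ref{lem_local}(3), the form $\omega_Q$ on the flat bundle extends to a closed form $\eta$ on $X$ which is positive on the complex lines in $\ker df$ on each $X_i$. Following Thurston \cite{Th}, we put
$$
\omega=\eta+c\,f^\ast\omega_D,
$$
where $\omega_D$ is the area form. By compactness, $\omega$ tames the complex structure of each $X_i$ when $c$ is large. On the rest of $X$ it is locally a product of symplectic forms. We fix such a $c$, so that $\omega$ is symplectic.

By Lemma \ref{lem_monodromy}(2), the primitive vector $\theta$ is fixed by the monodromy along $\partial D$. Translation in the direction $\theta$ is therefore a free circle action on $Y=\partial X$. It preserves $\omega|_Y=\omega_Q$. If $y$ is the angular coordinate of $\partial D$, then $\beta=f^\ast dy$ satisfies the hypotheses of Theorem \ref{thm_cap}.

\begin{definition}
We define $M_n$ to be the closed manifold $\widehat X=X\cup_YC$ given by this action.
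\end{definition}

Thus $M_n$ has a twisted stable structure with connected type changing locus $Z$.

\subsection{The topology of $M_n$}\label{subsec_topology}

\begin{proposition}\label{prop_connected}
The manifold $M_n$ is $2$-connected, and $\chi(M_n)=(n-1)!$.
\end{proposition}

\begin{proof}
The flat part of $X$, the pieces $X_j$ with $j\geq1$, the manifold $Z$ and all the gluing hypersurfaces are torus bundles. Hence $\chi(M_n)=\chi(N_g)=g!$.

The space $X$ retracts onto the preimage of the discs $D_i$ and their arcs. So it is homotopy equivalent to the union of the $X_i$ along the common fibre $T$. By Lemma \ref{lem_local}(2) and the K\"unneth formula, $\pi_1(T)\rightarrow\pi_1(X_i)$ is onto with kernel $W_i$, and $H_2(T)\rightarrow H_2(X_i)$ is onto. It follows that $\pi_1(X)=\Lambda/\sum W_i$, and that the boundary map identifies $H_2(X_i,T)$ with $W_i$. We obtain an exact sequence
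\begin{equation}\label{eq_sequence}
H_2(T)\longrightarrow H_2(X)\longrightarrow W_0\oplus\cdots\oplus W_g\longrightarrow\Lambda .
\end{equation}

By Lemma \ref{lem_monodromy}(3), $\pi_1(X)$ is infinite cyclic and is generated by $\theta$, which is the meridian of $Z$. Thus $M_n$ is simply connected. Moreover $H_2(M_n,X)=H_0(Z)=\Z$ maps isomorphically onto $H_1(X)$. Hence $H_2(X)\rightarrow H_2(M_n)$ is onto. We show that this map is zero.

Let $S\subset Y$ be the torus formed by the orbits through the zero section. It is swept out by parallel transport of the circle $\theta$ along $\partial D$. Deforming $\partial D$ to the product of the $\gamma_i$ breaks $S$ into cylinders with boundaries $\theta_{i+1}-\theta_i$. By Lemma \ref{lem_monodromy}(2) and (3), the image of $[S]$ in $\bigoplus W_i$ generates the kernel of the last map in \eqref{eq_sequence}. So $H_2(X)$ is generated by $H_2(T)$ and $[S]$. The torus $S$ bounds a solid torus in $C$.

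It remains to show that the kernel $R$ of the map $H_2(T)=\w^2\Lambda\rightarrow H_2(M_n)$ is everything. The inclusion of $T$ is homotopic to its composite with $A_i$, so $R$ is preserved by each $A_i$. Hence the subgroup
$$
U=\{u\in\Lambda\mid u\w\Lambda\subset R\}
$$
is also preserved by each $A_i$. A class $\theta\w u'$ is represented by a torus swept out by orbits in $Y$, and such a torus bounds in $C$. Thus $\theta\in U$. Lemma \ref{lem_monodromy}(4) gives $U=\Lambda$, and so $R=\w^2\Lambda$.

Therefore $H_2(M_n)=0$, and $M_n$ is $2$-connected by the Hurewicz theorem.
\end{proof}

\begin{proposition}\label{prop_chern}
The manifold $M_n$ has a stably almost complex structure with $s_n\neq0$.
\end{proposition}

\begin{proof}
Over the regular values, the flat structure splits $TX$ as $(\Lambda\otimes\R)\oplus TD$. The flat sections \eqref{eq_flat} are holomorphic. So over the punctured disc, the complex structure of $X_i$ is the sum of the standard structure on $TD$ and a linear structure on the fibre compatible with $\omega_Q$. The space of compatible linear structures is contractible, so we can extend these to an almost complex structure of the same form on all of $X$.

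Let $E$ be the complex vector bundle which is the logarithmic tangent bundle of the singular fibre on each $X_i$, and is $TX$ elsewhere. On $N_r$ the vertical part of the logarithmic tangent bundle is spanned by the fields $z_i\,\partial/\partial z_i$, which generate the translations of the fibres. The quotient is pulled back from the disc. Hence $E$ is isomorphic to the pull-back of a bundle on $D$, and so it is trivial. Using the flat splitting near $Y$, we obtain a trivialization of $E$ which is $S^1$-invariant along $Y$.

This trivialization descends to an isomorphism $TZ\oplus\R^2\cong\C^n$. Let $E'$ be the bundle on $M_n$ obtained by extending $TX$ over $C$ by the trivialization. Let $L$ be the line bundle of the divisor $Z$, which is trivialized on $X$. The bundle $TC$ is the pull-back of $TZ\oplus L|_Z$, so
$$
TM_n\oplus\R^2\cong E'\oplus L .
$$
Here the two descriptions along $Y$ differ by the exchange of two trivial planes, which is homotopic to the identity. This is our stably almost complex structure. The bundle $L$ is trivial by Proposition \ref{prop_connected}. Therefore
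$$
s_n(M_n)=n!\sum_{i=0}^g\bigl\langle\ch_n(\xi_i),[X_i,\partial X_i]\bigr\rangle,\qquad \xi_i=[TX_i]-[E]\in K(X_i,\partial X_i).
$$

For $j\geq1$ the class $\xi_j$ is pulled back from the $4$-manifold $N_1$, and it contributes zero. For $i=0$ we pass to the cover of degree $3^g$ given by the subgroup $3\Z^g\subset\Z^g$. Its central fibre has $3^g$ smooth components $P_k$. Each is isomorphic to the toric variety $P$ whose fan is cut out by the hyperplanes $\ell=0$, $\ell\in\mathcal L$. The quotient of the tangent sheaf by the logarithmic tangent sheaf is $\bigoplus\mathcal O_{P_k}(P_k)$. So $\xi_0$ lifts to $\sum([\mathcal O(P_k)]-[\mathcal O])$.

The form $d\log z_1\w\cdots\w d\log z_g\w dt$ trivializes the canonical bundle of $N_g$. By adjunction, the normal bundle of $P_k$ is the canonical bundle $K_P$. We conclude that
$$
s_n(M_n)=3^{-g}\sum_kP_k^{\,n}=K_P^{\,g}.
$$

The function $\max(0,s_1,\ldots,s_g)-\min(0,s_1,\ldots,s_g)$ is convex, is linear on each cone of the fan of $P$, and equals $1$ on the primitive generator of each ray. Hence $-K_P$ is nef. The number $(-K_P)^g$ is then $g!$ times the volume of the anticanonical polytope \cite[\S\S3.4, 5.3]{Fu}. This polytope contains the origin in its interior, so $s_n(M_n)\neq0$.
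\end{proof}

Since $H^2(M_n;\Z)=0$, this structure has $c_1=0$. The ring $\Omega^{SU}_\ast\otimes\Q$ is polynomial with one generator in each degree $2n\geq4$, and any $SU$-manifold with $s_n\neq0$ can serve as that generator \cite[Chapter X]{St}. This proves parts (1) and (2) of Theorem \ref{thm_main}.

\section{Numbers of components of type changing loci}\label{sec_number}

As in \cite{GH}, we create further components by logarithmic transformations of multiplicity one near a singular fibre. The reason why these preserve the diffeomorphism type is the same as in Gompf's lemma on the fishtail neighborhood \cite{Gom}.

\begin{theorem}\label{thm_number}
For every $k\geq0$, the manifold $M_n$ admits an untwisted stable generalized complex structure whose type changing locus has $k+1$ components.
\end{theorem}

\begin{proof}
Choose disjoint closed round discs $D_1',\ldots,D_k'$ in the annulus $1/4<|t|<1/2$ of $D_0$, with centres $t_1,\ldots,t_k$. Put
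$$
X'=X\setminus f^{-1}\Bigl(\bigcup_l\Int D_l'\Bigr).
$$
The boundary of $X'$ consists of $Y_0=Y$ and the tori $Y_l=\partial D_l'\times T$. On $Y_0$ we keep the action above and the form $\beta_0=f^\ast dy$. On $Y_l$, with angular coordinate $\varphi$ on $\partial D_l'$ and fibre coordinates \eqref{eq_flat}, we put
$$
V_l=\frac{\partial}{\partial\varphi}+\frac1{2\pi}\frac{\partial}{\partial a_1},\qquad\beta_l=d\varphi-2\pi\,da_1 .
$$
The field $V_l$ generates a free circle action which preserves $\omega|_{Y_l}=\omega_Q$. We have $\beta_l(V_l)=0$, and $\beta_l\w\omega_Q^g=d\varphi\w\omega_Q^g$ is nowhere zero. Theorem \ref{thm_cap} gives a twisted stable structure on $\widehat{X'}$ whose locus has components $Z_0,\ldots,Z_k$.

We next identify $\widehat{X'}$. By a count of winding numbers, there is a smooth function
$$
h:D_0\setminus\bigcup_l\Int D_l'\longrightarrow\C^\ast
$$
equal to $(t-t_l)/|t-t_l|$ near each $\partial D_l'$ and to $t^k$ near $\partial D_0$. The torus $(\C^\ast)^g$ acts on $N_g$, preserving each fibre. Let $\Phi$ act on the fibre over $t$ by the element $(h(t),1,\ldots,1)$. The element $(t^k,1,\ldots,1)$ acts trivially on that fibre, so $\Phi$ is the identity near $f^{-1}(\partial D_0)$. It therefore extends by the identity to a diffeomorphism of $X'$.

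On $Y_l$ the map $\Phi$ adds $\varphi/2\pi$ to $a_1$, so it carries $\partial/\partial\varphi$ to $V_l$. Attaching the disc bundle for the action of $\partial/\partial\varphi$ restores $D_l'\times T$. Hence $\widehat{X'}$ is diffeomorphic to $M_n$.

It remains to check that each $[\beta_l]$ lies in the image of $\res$. Let $\lambda$ be a properly embedded arc in $f(X')$ which avoids the critical values. Let $\tau_\lambda$ be a closed $1$-form supported in a thin strip around $\lambda$, with integral $1$ across the strip. The flat bundle is trivial over the strip. So a constant $1$-form $\gamma$ on the fibre gives a closed $2$-form $f^\ast\tau_\lambda\w\gamma$ on $X'$.

First take an arc which runs alongside the loop $\gamma_0$ and has both ends on $\partial D$, and take $\gamma=da_1$. In the trivialization along this arc, the directions of the circle action at the two ends are $\theta$ and $A_0^{\pm1}\theta=\theta\pm v_0$. The values of $da_1$ on them differ by $1$, and the two ends have opposite signs. So the image of this class under $\res$ is a non-zero multiple of $[\beta_0]$.

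Next, for $l\geq1$, take an arc from $\partial D_l'$ to $\partial D$, with $\gamma=da_1$ at its initial point. On $Y_l$ the class restricts to $\pm[d\varphi\w da_1]/2\pi$, and
$$
i_{V_l}(d\varphi\w da_1)=-\frac{1}{2\pi}\beta_l .
$$
On $Y_0$, contraction with the generator of the action gives a multiple of $f^\ast\tau_\lambda$. So the image under $\res$ is a non-zero multiple of $[\beta_l]$ plus a multiple of $[\beta_0]$.

Thus all the classes $[\beta_0],\ldots,[\beta_k]$ lie in the image of $\res$. By Theorem \ref{thm_cap} the structure can be taken untwisted.
\end{proof}

Taking $k=m-1$ gives part (3) of Theorem \ref{thm_main}.

\end{document}
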